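\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\esd}{{\rm esd}}
\newcommand{\sd}{{\rm sd}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\RR}{{\mathbb R}}

\begin{document}
\title[Real-rootedness of local $h$-polynomials]
{Local $h$-polynomials of barycentric and edgewise subdivisions:
a short proof of real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{\textit{Mathematics Subject Classifications}:
Primary: 05E45; Secondary: 26C10}
\thanks{\textit{Key words and phrases}. Local $h$-polynomial,
uniform triangulation, Eulerian polynomial, interlacing.}

\begin{abstract}
Athanasiadis proved that the barycentric subdivision of any
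triangulation of a simplex has a real-rooted local $h$-polynomial,
interlaced by an Eulerian polynomial, and established a similar
statement for edgewise subdivisions. This paper gives a short proof
of both theorems. The local $h$-polynomial is written in terms of the
same polynomials which govern the ordinary $h$-polynomial, with
coefficients that are rational functions, nonnegative on the negative
real axis. For every uniform triangulation, a common interlacer of
these polynomials therefore interlaces the local $h$-polynomial too.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a set with $n \ge 1$ elements and let $\Gamma$ be a
triangulation of the simplex $2^V$. In his work on the face
enumeration of subdivisions, Stanley~\cite{Sta92} associated to
$\Gamma$ the \emph{local $h$-polynomial}
\begin{equation} \label{eq:local}
  \ell_V(\Gamma,x) = \sum_{G \subseteq V} (-1)^{n-|G|}\, h(\Gamma_G,x),
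\end{equation}
where $\Gamma_G$ is the part of $\Gamma$ which triangulates the face
$G$, and showed that its coefficients are symmetric and nonnegative.

This polynomial can have nonreal roots, even when $\Gamma$ is
flag~\cite{Ath16}. It is real-rooted for the barycentric subdivision
(see, for instance, \cite{BS21}) and for the edgewise
subdivisions~\cite{Zh19} of the simplex itself.
Athanasiadis~\cite{Ath24} extended these two facts to the
subdivisions of an arbitrary triangulation of the simplex. His first
theorem, which strengthens the $\gamma$-positivity known in this
setting from~\cite{KMS19}, involves the Eulerian polynomial $A_n(x)$.
This polynomial counts the permutations of $\{1,2,\dots,n\}$ by their
number of descents.

\begin{theorem}[{\cite{Ath24}}] \label{thm:sd}
For every triangulation $\Gamma$ of $2^V$, with barycentric
subdivision $\sd(\Gamma)$, the polynomial $\ell_V(\sd(\Gamma),x)$ is
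real-rooted and $A_n(x)$ interlaces it.
\end{theorem}

The second theorem involves the polynomial $E_{n,r}(x)$, which counts
the words in $\{0,1,\dots,r-1\}^n$ with first letter $0$ by their
number of ascents.

\begin{theorem}[{\cite{Ath24}}] \label{thm:esd}
Let $r \ge n$. For every triangulation $\Gamma$ of $2^V$, with
$r$-fold edgewise subdivision $\esd_r(\Gamma)$, the polynomial
$\ell_V(\esd_r(\Gamma),x)$ is real-rooted and $E_{n,r}(x)$
interlaces it.
\end{theorem}

The corresponding results for ordinary $h$-polynomials, which go back
to Brenti and Welker~\cite{BW08} and to Jochemko~\cite{Jo18}, have a
well known short proof. If $\Delta$ is either of the two subdivisions
of $\Gamma$, then
\begin{equation} \label{eq:ordinary}
  h(\Delta,x) = \sum_{j=0}^n h_j(\Gamma)\, p_{n,j}(x)
\end{equation}
for certain polynomials $p_{n,j}(x)$, all of which are interlaced by
$p_{n,0}(x)$, and the numbers $h_j(\Gamma)$ are nonnegative.

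Local $h$-polynomials need not be nonnegative linear combinations of
the $p_{n,j}(x)$ (see Example~\ref{ex:four}). The proofs
in~\cite{Ath24}, the only earlier ones known to us, expand them
instead in a new family of polynomials with three indices. In the
barycentric case, that family is interpreted in terms of permutations
with restricted fixed points and is then enlarged, so that it
satisfies recurrences which preserve interlacing by results
of~\cite{Bra15,HZ19}. A further argument, based on symmetry, compares
its members to $A_n(x)$. The edgewise case is analyzed separately.

We keep the polynomials $p_{n,j}(x)$ and allow their coefficients to
depend on $x$. Theorem~\ref{thm:uniform} shows, by one application of
the binomial theorem, that
\begin{equation} \label{eq:main}
  \ell_V(\Delta,x) = \sum_{j=0}^n w_j(x)\, p_{n,j}(x),
\end{equation}
where the $w_j(x)$ are rational functions which are bounded and
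nonnegative for $x \le 0$. Being interlaced by $p_{n,0}(x)$ is
essentially a sign condition at the roots of $p_{n,0}(x)$. Since these
roots are negative, such coefficients serve as well as nonnegative
constants do. Thus the only interlacing relations needed are those
behind Equation~(\ref{eq:ordinary}).

Two ideas are taken from~\cite{Ath24}: to work with uniform
triangulations, and to expand in the local $h$-polynomials of the
restrictions of $\Gamma$ (see Remark~\ref{rem:compare}). Variable
coefficients of fixed sign are a familiar tool for proving
real-rootedness; see especially the work of Liu and Wang~\cite{LW07}.
The contribution of this paper is the observation that local
$h$-polynomials have an expansion to which this tool applies.

Section~\ref{sec:pre} reviews standard material and
Section~\ref{sec:uniform} gives the new argument.
Theorems~\ref{thm:sd} and~\ref{thm:esd} are deduced in
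Sections~\ref{sec:sd} and~\ref{sec:esd}. Proofs are included for all
the facts about interlacing which we use. The only results we quote
are Stanley's nonnegativity theorem and, for Theorem~\ref{thm:esd},
the formula for the $h$-polynomial of the edgewise subdivision of a
simplex.

\section{Preliminaries}
\label{sec:pre}

This section fixes notation and recalls some basic facts; see
\cite{Ath22,Bra15,Sta92} for further background. The space of real
polynomials in $x$ of degree at most $m$ is denoted by $\RR_m[x]$.

\subsection{Polynomials}
\label{subsec:polys}

Let $f$ and $g$ be nonzero real-rooted polynomials, with roots
$\alpha_1 \ge \alpha_2 \ge \cdots$ and
$\beta_1 \ge \beta_2 \ge \cdots$, respectively. One says that $f$
\emph{interlaces} $g$ if $\deg g - \deg f \in \{0,1\}$ and
$\beta_1 \ge \alpha_1 \ge \beta_2 \ge \alpha_2 \ge \cdots$.
Equivalently, in every interval $[t,\infty)$ the number of roots of
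$g$ exceeds that of $f$ by $0$ or $1$. In particular, the relation is
unaffected when a common root is inserted or deleted. As usual, the
zero polynomial counts as real-rooted and as interlacing, in either
order, with every real-rooted polynomial.

We write $f \preceq g$ to mean that $f$ and $g$ are real-rooted, have
nonnegative coefficients, and $f$ interlaces $g$. Since nonzero
polynomials with nonnegative coefficients have no positive roots,
\begin{equation} \label{eq:shift}
  f \preceq g \iff g \preceq xf.
\end{equation}
The following criterion is classical.

\begin{lemma} \label{lem:fractions}
Let $q$ be a nonzero real-rooted polynomial with nonnegative
coefficients and let $Z$ be the set of distinct roots of $xq(x)$. A
polynomial $f \in \RR[x]$ satisfies $q \preceq f$ if and only if
\begin{equation} \label{eq:fractions}
  \frac{f(x)}{xq(x)} = a + \sum_{\xi \in Z} \frac{c_\xi}{x-\xi}
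\end{equation}
for some nonnegative numbers $a$ and $c_\xi$.
\end{lemma}

\begin{proof}
We may assume that $f \ne 0$. Either condition then forces $f$ to have
positive leading coefficient. Write $f/(xq) = u/v$ in lowest terms,
with $v$ monic. By~(\ref{eq:shift}), $q \preceq f$ is equivalent to
$u \preceq v$.

If $u \preceq v$, then $\deg u \le \deg v$ and the roots of $u$ and
$v$ alternate strictly, the largest being a root of $v$. Hence every
root $\xi$ of $v$ is simple and the residue $u(\xi)/v'(\xi)$ is
positive, which gives~(\ref{eq:fractions}).

Conversely, assume~(\ref{eq:fractions}) and let $s = \deg v$ be the
number of nonzero $c_\xi$. The case $s=0$ is trivial. Otherwise, $u/v$
changes sign between any two consecutive poles and, if $a>0$, also to
the left of the smallest pole. Since $u$ has degree $s-1$ if $a=0$ and
degree $s$ if $a>0$, this accounts for all its roots. Hence
$u \preceq v$.
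\end{proof}

The next lemma is a variant of \cite[Theorem~2.3]{LW07}.

\begin{lemma} \label{lem:weights}
Suppose that $q \ne 0$ and that $q \preceq f_j$ for $0 \le j \le n$.
Let $w_0,w_1,\dots,w_n$ be real rational functions which are bounded
and nonnegative on $(-\infty,0]$. If $f = \sum_j w_j f_j$ is a
polynomial, then $q \preceq f$.
\end{lemma}

\begin{proof}
The left-hand side of
\[ \frac{f(x)}{xq(x)} = \sum_{j=0}^n w_j(x)\, \frac{f_j(x)}{xq(x)} \]
has no complex poles outside the set $Z \subset (-\infty,0]$ of roots
of $xq(x)$. By Lemma~\ref{lem:fractions}, each summand on the right
has at most a simple pole, with nonnegative residue, at every point of
$Z$, and has a finite nonnegative limit as $x \to -\infty$. Thus
$f/(xq)$ has the form~(\ref{eq:fractions}) and
Lemma~\ref{lem:fractions} applies again.
\end{proof}

Constant weights give the usual rule for sums: for nonempty finite
families $(f_i)$ and $(g_j)$ of nonzero polynomials,
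\begin{equation} \label{eq:sums}
  f_i \preceq g_j \ \text{ for all } i,j \quad \Longrightarrow \quad
  \sum_i f_i \preceq \sum_j g_j.
\end{equation}
Indeed, setting $g = \sum_j g_j$ and applying Lemma~\ref{lem:weights}
and~(\ref{eq:shift}) alternately, we get $f_i \preceq g$, then
$g \preceq xf_i$, then $g \preceq x\sum_i f_i$ and finally
$\sum_i f_i \preceq g$.

A sequence $(f_i)$ of nonzero polynomials is \emph{interlacing} if
$f_i \preceq f_j$ whenever $i \le j$. We need one standard way to
produce such sequences.

\begin{lemma}[{\cite{SV15}, \cite[Corollary~7.8.7]{Bra15}}]
\label{lem:sequence}
Let $m \ge 1$. If $(f_0,f_1,\dots,f_{m-1})$ is interlacing, then so is
$(g_0,g_1,\dots,g_m)$, where
\[ g_j = x \sum_{k=0}^{j-1} f_k + \sum_{k=j}^{m-1} f_k. \]
\end{lemma}

\begin{proof}
Let $i<j$ with $(i,j) \ne (0,m)$. Then $g_i = B + D$ and
$g_j = D + xB$, where
\[ B = \sum_{i \le k < j} f_k, \qquad
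   D = \sum_{k \ge j} f_k + \sum_{k<i} xf_k. \]
By the hypothesis and~(\ref{eq:shift}), each summand of $B$ interlaces
each summand of $D$, so $B \preceq D$ by~(\ref{eq:sums}). Hence each
of $B, D$ interlaces each of $D, xB$, and~(\ref{eq:sums}) gives
$g_i \preceq g_j$. In particular $g_0$ is real-rooted (for $m=1$ it
equals $f_0$), so $g_0 \preceq xg_0 = g_m$ as well.
\end{proof}

\subsection{Simplicial complexes and triangulations}
\label{subsec:complexes}

Complexes are finite and triangulations are geometric. The
\emph{$h$-polynomial} of a simplicial complex $K$ of dimension $m-1$
is
\[ h(K,x) = \sum_{j=0}^m h_j(K)\, x^j
          = \sum_{E \in K} x^{|E|} (1-x)^{m-|E|}. \]
For a triangulation $\Gamma$ of $2^V$, inverting
Equation~(\ref{eq:local}) gives
\begin{equation} \label{eq:inversion}
  h(\Gamma_G,x) = \sum_{F \subseteq G} \ell_F(\Gamma_F,x)
  \qquad (G \subseteq V),
\end{equation}
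where $\ell_\varnothing(\Gamma_\varnothing,x) = 1$. Stanley's
nonnegativity theorem \cite[Section~4]{Sta92} states that every
$\ell_F(\Gamma_F,x)$ has nonnegative coefficients.

\medskip
\noindent
\textbf{Uniform triangulations.}
Let $\Delta$ be a triangulation of an $(n-1)$-dimensional complex
$\Gamma$. The \emph{carrier} of a face of $\Delta$ is the smallest
face of $\Gamma$ containing it in the geometric realization. One calls
$\Delta$ \emph{uniform} if the number $e(i,k)$ of $k$-element faces of
$\Delta$ with a given $i$-element carrier depends only on $i$ and $k$.
By inclusion-exclusion, this agrees with the definition
in~\cite{Ath22}, where the facts below appear in different notation.

For $0 \le m \le n$, define a linear map
$\Phi_m : \RR_m[z] \to \RR_m[x]$ by
\begin{equation} \label{eq:Phi}
  \Phi_m \left( z^i (1-z)^{m-i} \right) =
  \sum_{k=0}^i e(i,k)\, x^k (1-x)^{m-k} \qquad (0 \le i \le m)
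\end{equation}
and set $p_{m,j}(x) = \Phi_m(z^j)$ for $0 \le j \le m$. Let $K$ be an
$(m-1)$-dimensional subcomplex of $\Gamma$ and let $K'$ be the
subcomplex of $\Delta$ which triangulates it. Grouping the faces of
$K'$ by their carriers, we get
\begin{equation} \label{eq:transform}
  h(K',x) = \Phi_m \left( h(K,z) \right).
\end{equation}
For $K = \Gamma$, this is Equation~(\ref{eq:ordinary}). Moreover,
\begin{equation} \label{eq:degree}
  \Phi_n \left( (1-z)^{n-m} g(z) \right) =
  (1-x)^{n-m}\, \Phi_m \left( g(z) \right)
  \qquad (g \in \RR_m[z]),
\end{equation}
as is clear from~(\ref{eq:Phi}) for the basis elements
$g(z) = z^i(1-z)^{m-i}$.

\medskip
\noindent
\textbf{Barycentric and edgewise subdivisions.}
The faces of $\sd(\Gamma)$ are the chains of nonempty faces of
$\Gamma$. For the construction of $\esd_r(\Gamma)$ we refer to
\cite[Section~2]{Ath16}. Each of these restricts, on every face of
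$\Gamma$, to the subdivision of the same kind of a simplex. Both are
therefore uniform, with numbers $e(i,k)$ that do not depend on
$\Gamma$, and in both cases $\Phi_m$ is defined for all $m \ge 0$.

\section{Uniform triangulations}
\label{sec:uniform}

This section proves the expansion~(\ref{eq:main}), on which both main
theorems rest.

\begin{theorem} \label{thm:uniform}
Let $\Gamma$ be a triangulation of $2^V$ and let $\Delta$ be a uniform
triangulation of $\Gamma$. Then
$\ell_V(\Delta,x) = \sum_{j=0}^n w_j(x)\, p_{n,j}(x)$, where
\begin{equation} \label{eq:weights}
  \sum_{j=0}^n w_j(x)\, z^j = \sum_{F \subseteq V}
  \ell_F(\Gamma_F,z) \left( \frac{z-x}{1-x} \right)^{n-|F|}.
\end{equation}
Consequently, if a nonzero polynomial $q$ satisfies
$q \preceq p_{n,j}$ for all $0 \le j \le n$, then $\ell_V(\Delta,x)$
is real-rooted and $q$ interlaces it.
\end{theorem}

\begin{proof}
Fix a real number $x \ne 1$, so that $\Phi_n$ becomes a linear
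functional on $\RR_n[z]$, and set $t = (z-1)/(1-x)$. By
Equations~(\ref{eq:transform}) and~(\ref{eq:degree}),
\[ (-1)^{n-|G|}\, h(\Delta_G,x) =
   \Phi_n \left( t^{n-|G|}\, h(\Gamma_G,z) \right) \]
for every $G \subseteq V$. We sum over $G$ and use
Equation~(\ref{eq:inversion}) and the binomial theorem to get
\begin{align*}
  \ell_V(\Delta,x)
  & = \Phi_n \Bigg( \sum_{F \subseteq G \subseteq V}
      t^{n-|G|}\, \ell_F(\Gamma_F,z) \Bigg) \\
  & = \Phi_n \Bigg( \sum_{F \subseteq V}
      \ell_F(\Gamma_F,z)\, (1+t)^{n-|F|} \Bigg).
\end{align*}
Since $1+t = (z-x)/(1-x)$, this proves the first statement.

For $x \le 0$, the two coefficients $1/(1-x)$ and $-x/(1-x)$ of $1+t$,
as a polynomial in $z$, lie in $[0,1]$. Since every
$\ell_F(\Gamma_F,z)$ has nonnegative coefficients, the $w_j(x)$ are
bounded and nonnegative on $(-\infty,0]$. The second statement now
follows from Lemma~\ref{lem:weights}.
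\end{proof}

\begin{remark} \label{rem:compare}
(a) The polynomials in which $\ell_V(\Delta,x)$ is expanded in
\cite[Theorem~3.1]{Ath24} are the alternating sums
$\sum_{i=0}^k (-1)^i \binom{k}{i} p_{n-i,j}(x)$, for $k+j \le n$. By
Equation~(\ref{eq:degree}), such a sum equals $\Phi_n(z^j(1+t)^k)$.
Our formula is thus a rewriting of the one given there, in a form
which has no negative weights for $x \le 0$.

(b) Stanley's nonnegativity theorem holds for all quasi-geometric
simplicial subdivisions of $2^V$ \cite[Section~4]{Sta92}. Our proofs,
like those of~\cite{Ath24}, apply to such $\Gamma$ without change.
\end{remark}

\section{Barycentric subdivisions}
\label{sec:sd}

In this section, the polynomials $p_{n,j}(x)$ are those of barycentric
subdivision. All that remains for Theorem~\ref{thm:sd} is the
following known fact; see \cite{BW08} and
\cite[Example~7.8.8]{Bra15}.

\begin{proposition} \label{prop:sd}
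The sequence $(p_{n,j}(x))_{0 \le j \le n}$ is interlacing and its
first term is $A_n(x)$.
\end{proposition}

\begin{proof}
The complex $\sd(2^V)$ is a cone over the barycentric subdivision of
the boundary of $2^V$, so the two have the same $h$-polynomial. The
simplex and its boundary have $h$-polynomials $1$ and
$1+z+\cdots+z^{n-1}$, and hence Equation~(\ref{eq:transform}) gives
$p_{n,0} = \sum_{k=0}^{n-1} p_{n-1,k}$. Equation~(\ref{eq:degree})
gives $p_{n,j+1} = p_{n,j} + (x-1)p_{n-1,j}$ for $0 \le j < n$.
Therefore
\[ p_{n,j} = x \sum_{k=0}^{j-1} p_{n-1,k} +
   \sum_{k=j}^{n-1} p_{n-1,k} \qquad (0 \le j \le n). \]
Since $p_{0,0} = 1$, the sequence is interlacing by
Lemma~\ref{lem:sequence} and induction on $n$. The descent enumerators
of the permutations of $\{1,2,\dots,n+1\}$ with first letter $j+1$
satisfy the same recurrence, as one sees by deleting that letter, and
the same initial condition. Hence $p_{n,0} = A_n$.
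\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
By Proposition~\ref{prop:sd}, Theorem~\ref{thm:uniform} applies to
$\Delta = \sd(\Gamma)$ with $q = A_n$.
\end{proof}

\begin{example} \label{ex:four}
The weights in~(\ref{eq:main}) cannot always be replaced by
nonnegative constants. For $n=4$ we have
$\ell_V(\sd(2^V),x) = x+7x^2+x^3$. A nonnegative linear combination
equal to this polynomial cannot involve $p_{4,0} = A_4$ or
$p_{4,4} = xA_4$. In each of the remaining polynomials
\[ 8x+14x^2+2x^3, \qquad 4x+16x^2+4x^3, \qquad 2x+14x^2+8x^3, \]
the middle coefficient is at most twice the sum of the other two, so
no such combination exists. Equation~(\ref{eq:weights}), to which only
$F = \varnothing$ contributes when $\Gamma = 2^V$, gives instead
$w_j(x) = \binom{4}{j} (-x)^{4-j}/(1-x)^4$.
\end{example}

\section{Edgewise subdivisions}
\label{sec:esd}

In this section, $\Phi_m$ and $p_{m,j}(x)$ refer to the $r$-fold
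edgewise subdivision. Let $\rho = 1+x+\cdots+x^{r-1}$ and let $\sS$ be
the linear operator which maps $\sum_i a_i x^i$ to
$\sum_i a_{ri} x^i$. Note that $\sS(x^r f) = x\,\sS(f)$. By
\cite[Equations~(6) and~(8)]{Ath16}, for $m \ge 1$ the $r$-fold
edgewise subdivision of the $(m-1)$-dimensional simplex has
$h$-polynomial
\begin{equation} \label{eq:simplex}
  p_{m,0}(x) = \sS(\rho^m) = E_{m,r}(x).
\end{equation}
The first equality holds trivially for $m=0$. The counterpart of
Proposition~\ref{prop:sd} is also known; see \cite{Jo18} and
\cite[Section~7]{Ath22}.

\begin{proposition} \label{prop:esd}
For $r \ge n$, the sequence $(p_{n,j}(x))_{0 \le j \le n}$ is
interlacing.
\end{proposition}

\begin{proof}
Since $(1-x)\rho = 1-x^r$, Equations~(\ref{eq:degree})
and~(\ref{eq:simplex}) give
\[ \Phi_n \left( (1-z)^{n-m} \right) = (1-x)^{n-m}\, \sS(\rho^m)
   = \sS \left( (1-x)^{n-m} \rho^n \right) \]
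for $0 \le m \le n$. By linearity, $p_{n,j} = \sS(x^j \rho^n)$ for
$0 \le j \le n$. We may therefore extend the notation by setting
$p_{m,j} = \sS(x^j \rho^m)$ for all $m,j \ge 0$. Then
$p_{m,j+r} = xp_{m,j}$ and hence, for $m \ge 1$ and $0 \le j \le r$,
\[ p_{m,j} = \sum_{k=j}^{j+r-1} p_{m-1,k}
   = x \sum_{k=0}^{j-1} p_{m-1,k} + \sum_{k=j}^{r-1} p_{m-1,k}. \]
The sequence $(p_{1,j})_{0 \le j \le r} = (1,x,\dots,x)$ is
interlacing. By Lemma~\ref{lem:sequence} and induction, so is
$(p_{m,j})_{0 \le j \le r}$ for every $m \ge 1$. Since $n \le r$, the
case $m=n$ contains the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:esd}]
By Proposition~\ref{prop:esd} and Equation~(\ref{eq:simplex}),
Theorem~\ref{thm:uniform} applies to $\Delta = \esd_r(\Gamma)$ with
$q = E_{n,r}$.
\end{proof}

\end{document}
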